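\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the almost exchangeable Gibbs sampler]{A short proof of the rate of convergence of Gibbs sampling for almost exchangeable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

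\begin{abstract}
De Finetti's prior for almost exchangeable data is the law on $[0,1]^d$ with density proportional to $\exp(-A^2\sum_{i<j}c_{ij}(p_i-p_j)^2)$. Gerencs\'er and Ottolini proved that its coordinate Gibbs sampler mixes in $\Theta(A^2)$ steps in a Wasserstein distance, with bounds that depend explicitly on the network $(c_{ij})$. We give a short, self-contained proof of their theorem. For the upper bound, a stationary walker is steered onto a second one at a small cost in relative entropy. For the lower bound, one test function suffices. The proof also shows that, for every connected network and large $A$, the mixing time is of order $dA^2$ with absolute constants, in total variation as well.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Motivation}
Suppose that $d$ success probabilities are believed to be nearly equal. De Finetti \cite{deFinetti} proposed to express this belief through the prior
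\begin{equation}\label{prior}
\pi(d\bp)\propto\exp\Big\{-A^2\sum_{i<j}c_{ij}(p_i-p_j)^2\Big\}\,d\bp,\qquad \bp\in[0,1]^d,
\end{equation}
where the weights $c_{ij}$ are non-negative and $A$ is large. It can be simulated with the Gibbs sampler \cite{BDH}, and one would like to know how many steps are needed.

Gerencs\'er \cite{G} showed that the answer is of order $A^2$ in total variation when $d=2$. Gerencs\'er and Ottolini \cite{GO} obtained the same order for every network, in a Wasserstein distance. Their proof follows the walk from one corner of the cube to the opposite one. It uses moment estimates for truncated normal laws, a monotone grand coupling, bounds in mean and in large deviations on the distance from the diagonal, and a stopping time for the barycenter.

Our purpose is to prove their theorem without following the walk. The upper bound below makes no reference to the diagonal, the corners or the spectrum of the network, and the lower bound is a computation at stationarity.

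\subsection{A brief overview of related methods}
To bound the distance from equilibrium, we add a small drift that forces one walker to meet another, and then show that the drift is hard to detect. For diffusions, this is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}. Its discrete-time counterpart is the shifted divergence method of Feldman, Mironov, Talwar and Thakurta \cite{FMTT}, developed further by Altschuler and Chewi \cite{AC}. The closest precedent for our argument is the diffusive mixing bound of Altschuler and Talwar \cite{AT} for the projected Langevin algorithm.

Two adjustments are needed for the Gibbs sampler. Translating a truncated normal law changes its support, so we move its center instead. Also, only one random coordinate moves at a time, and waiting repeatedly for all of them would lose logarithmic factors in $d$. The potential in Lemma~\ref{meet} avoids this loss.

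From \cite{GO} we take the quantile coupling of truncated normal laws, for which we give a shorter proof, the barycenter as a test function, and the splitting of $\pi$ along and across the diagonal. Our lower bound combines the last two with a standard spectral inequality for reversible chains, of the kind used by Ball \cite{Ball}. Ascolani, Lavenant and Zanella \cite{ALZ} prove entropy decay for Gibbs samplers with general log-concave targets, from an initial law of finite relative entropy, by means of triangular transport maps. Their method suggests another route to the upper bound, which we do not use.

\subsection{Structure}
Section~\ref{model} fixes the notation and states the results. Section~\ref{technical} contains one lemma on truncated normal laws and the coupling for the upper bound. Section~\ref{diffusive} contains the two estimates for the lower bound. The proofs are completed in Section~\ref{assembling}, and Section~\ref{future} lists two remaining questions.

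\section{Model and result}\label{model}

\subsection{The network}
A network on $d\geq2$ vertices is a symmetric matrix $C=(c_{ij})$ with non-negative entries and zero diagonal. Write $c_i:=\sum_jc_{ij}$.

\begin{hyp}\label{connected}
The network is connected, and $\sum_ic_i=1$.
\end{hyp}

This assumption is in force except in Remark~\ref{disconnected}. Let $W$ be the stochastic matrix with entries $W_{ij}:=c_{ij}/c_i$, and set
\[
\hat\bp:=W\bp,\qquad \Delta:=\Id-W,\qquad \langle\bp,\bq\rangle:=\sum_ic_ip_iq_i,\qquad \overline p:=\langle\bp,\one\rangle,
\]
where $\one=(1,\dots,1)$. The exponent in \eqref{prior} equals $-A^2\langle\bp,\Delta\bp\rangle$. The Laplacian $\Delta$ is self-adjoint for this inner product, its kernel is spanned by $\one$, and its eigenvalues are $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_d\leq2$. As in \cite{GO}, put
\[
\lambda:=\lambda_2,\qquad \gamma:=\max(|1-\lambda_2|,|1-\lambda_d|),\qquad \beta:=\min_ic_i\leq\frac1d.
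\]

\subsection{The Gibbs sampler}
For $i\in[d]$ and $a\in[0,1]$, let $\nu_{i,a}$ be the law on $[0,1]$ with density proportional to $\exp\{-A^2c_i(x-a)^2\}$. We call $a$ its center. Under $\pi$, the conditional law of $p_i$ given the other coordinates is $\nu_{i,\hat p_i}$. One step of the Gibbs sampler picks $i$ uniformly in $[d]$ and redraws $p_i$ from this law. We write $K$ for the transition operator and $K^{*k}(\bp)$ for the law after $k$ steps from $\bp$.

\subsection{Main results}
For probability measures on the cube, let
\[
d_\infty(\mu,\nu):=\inf_{\bp\sim\mu,\ \bq\sim\nu}\E\|\bp-\bq\|_\infty,\qquad
\|\mu-\nu\|_{\TV}:=\inf_{\bp\sim\mu,\ \bq\sim\nu}\Prob(\bp\neq\bq),
\]
the infima being over couplings. The cube has diameter one, so $d_\infty(\mu,\nu)\leq\|\mu-\nu\|_{\TV}$. Here is the main theorem of \cite{GO}.

\begin{theorem}[Gerencs\'er--Ottolini]\label{main}
For every $\delta>0$ there are positive constants $m(\delta)$, $M(\delta)$ and $A^*(\delta,\beta,\lambda)$ such that, under Assumption~\ref{connected} and for $A\geq A^*$:
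\begin{itemize}
\item if $k\leq m\frac{\lambda}{\gamma}A^2$, then $\displaystyle\sup_{\bp\in[0,1]^d}d_\infty(K^{*k}(\bp),\pi)\geq\frac14-\delta$;
\item if $k\geq MdA^2$, then $\displaystyle\sup_{\bp\in[0,1]^d}d_\infty(K^{*k}(\bp),\pi)\leq\delta$.
\end{itemize}
\end{theorem}

The argument naturally gives the following stronger statement.

\begin{theorem}\label{strong}
Let $C$ satisfy Assumption~\ref{connected}.
\begin{itemize}
\item If $0<\delta<\frac12$, $A\geq\frac{4}{\delta\beta\sqrt\lambda}$ and $k\leq\frac{\delta^3}{8}dA^2$, then
\begin{equation}\label{lower}
\sup_{\bp\in[0,1]^d}d_\infty(K^{*k}(\bp),\pi)\geq\frac12-\delta.
\end{equation}
\item For all $A>0$ and $k\geq1$,
\begin{equation}\label{upper}
\sup_{\bp\in[0,1]^d}\|K^{*k}(\bp)-\pi\|_{\TV}\leq4\sqrt{\frac{dA^2}{k}}+d\,e^{-k/(5d)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The constant $\frac12$ in \eqref{lower} and an upper bound in total variation were both conjectured in \cite{GO}. Theorem~\ref{strong} also closes the gap between $\lambda/\gamma$ and $d$ in Theorem~\ref{main}, which is of order $d^3$ for the cycle.
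\end{remark}

\section{Technical components}\label{technical}

Let $H(\mu\,|\,\nu):=\int\log\frac{d\mu}{d\nu}\,d\mu$ denote relative entropy. We use only its textbook properties \cite{PW}. It is non-negative, it is convex in $\mu$, and it does not increase on passing to marginals. By the chain rule, the relative entropy between the laws of two finite random sequences is the sum, over the terms, of the expected relative entropy between their conditional laws given the preceding terms; the expectation is under the first law. Finally, Pinsker's inequality states that $\|\mu-\nu\|_{\TV}\leq\sqrt{H(\mu\,|\,\nu)/2}$.

\subsection{Truncated normal distributions}
Let $\Gamma_i(a,\cdot)$ be the quantile function of $\nu_{i,a}$, so that $\Gamma_i(a,U)\sim\nu_{i,a}$ when $U$ is uniform on $(0,1)$.

\begin{lemma}\label{normal}
For all $i\in[d]$, $a,b\in[0,1]$ and $u\in(0,1)$:
\begin{enumerate}
\item $|\Gamma_i(a,u)-\Gamma_i(b,u)|\leq|a-b|$;
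\item $H(\nu_{i,b}\,|\,\nu_{i,a})\leq2A^2c_i(a-b)^2$;
\item $2A^2c_i\Var(\nu_{i,a})\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$ and write $\tau=A^2c_i$. If the ratio $g_1/g_2$ of two probability densities is non-decreasing, with values in $[0,\infty]$, then $g_1-g_2$ can change sign only from negative to positive. The distribution function of $g_1$ then lies below that of $g_2$, and its quantiles lie above.

Let $a<b$. The ratio $d\nu_b/d\nu_a\propto e^{2\tau(b-a)x}$ is non-decreasing, so $\Gamma(a,u)\leq\Gamma(b,u)$. Next, $\Gamma(a,U)-a$ and $\Gamma(b,U)-b$ have densities proportional to $e^{-\tau x^2}$ on $[-a,1-a]$ and on $[-b,1-b]$, respectively. From left to right, their ratio is zero, then constant, then infinite. Hence $\Gamma(b,u)-b\leq\Gamma(a,u)-a$, and (1) follows.

By (1), the mean $\theta(a)=\int_0^1\Gamma(a,u)\,du$ of $\nu_a$ is $1$-Lipschitz. Parts (2) and (3) now follow from the identities
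\[
H(\nu_b\,|\,\nu_a)+H(\nu_a\,|\,\nu_b)=2\tau(b-a)\big(\theta(b)-\theta(a)\big),\qquad \theta'(a)=2\tau\Var(\nu_a),
\]
which hold because the density of $\nu_a$ is proportional to $e^{2\tau ax-\tau x^2}$.
\end{proof}

\subsection{A steered coupling}
Fix $\bp\in[0,1]^d$ and $h>0$. Start two walkers at $\bx(0)=\bp$ and $\by(0)\sim\pi$. Let $(I_t,U_t)_{t\geq1}$ be independent and uniform on $[d]\times(0,1)$, and independent of $\by(0)$. If $I_{t+1}=i$, let $b$ be the point of $[\hat y_i(t)-h,\hat y_i(t)+h]$ closest to $\hat x_i(t)$. It lies between $\hat x_i(t)$ and $\hat y_i(t)$, hence in $[0,1]$. Set
\[
x_i(t+1):=\Gamma_i(\hat x_i(t),U_{t+1}),\qquad y_i(t+1):=\Gamma_i(b,U_{t+1}),
\]
and leave the other coordinates unchanged.

Thus $\bx$ is the Gibbs sampler started at $\bp$, while the center used by $\by$ is moved towards that of $\bx$ by at most $h$. By Lemma~\ref{normal}(1), the difference $\br:=\bx-\by$ satisfies
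\begin{equation}\label{gain}
|r_i(t+1)|\leq\big(|\hat r_i(t)|-h\big)_+\qquad\text{when }I_{t+1}=i.
\end{equation}
We first show that the walkers meet.

\begin{lemma}\label{meet}
For every $k$, we have $\Prob(\bx(k)\neq\by(k))\leq d\,3^{1/h}e^{-k/(2d)}$.
\end{lemma}

\begin{proof}
Let $\varphi(s):=3^{|s|/h}$ for $s\neq0$, and $\varphi(0):=0$. When $I_{t+1}=i$, we claim that
\[
\varphi(r_i(t+1))\leq\frac12\Big(3^{|\hat r_i(t)|/h}-1\Big)\leq\frac12\sum_jW_{ij}\,\varphi(r_j(t)).
\]
If $|\hat r_i(t)|\leq h$, the left side is zero by \eqref{gain}. Otherwise $z:=3^{|\hat r_i(t)|/h}>3$, and by \eqref{gain} the left side is at most $z/3\leq(z-1)/2$. This proves the first inequality. The second is Jensen's inequality for the convex function $s\mapsto3^{|s|/h}-1$, which lies below $\varphi$.

Each coordinate is selected with probability $1/d$, independently of the past. Therefore $v(t):=\max_i\E\,\varphi(r_i(t))$ satisfies
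\[
v(t+1)\leq\Big(1-\frac1d\Big)v(t)+\frac1{2d}\,v(t)\leq e^{-1/(2d)}v(t),\qquad v(0)\leq3^{1/h}.
\]
Since $\varphi\geq1$ away from zero, a union bound gives $\Prob(\br(k)\neq\mathbf 0)\leq d\,v(k)$.
\end{proof}

We next show that the steered walker stays close to equilibrium.

\begin{lemma}\label{cost}
The law $\mu_k$ of $\by(k)$ satisfies $H(\mu_k\,|\,\pi)\leq2kA^2h^2/d$.
\end{lemma}

\begin{proof}
Compare the sequence $(\by(0),I_1,\by(1),\dots,I_k,\by(k))$ with the corresponding sequence for the Gibbs sampler started from $\pi$. The initial laws agree, and in both sequences each index is uniform given the preceding terms.

Condition on the terms up to and including $I_{t+1}=i$. Since $U_{t+1}$ is independent of these terms and of $\bx(t)$, the conditional law of $y_i(t+1)$ is a mixture of laws $\nu_{i,b}$ with $|b-\hat y_i(t)|\leq h$. The Gibbs sampler would use $\nu_{i,\hat y_i(t)}$. By convexity and Lemma~\ref{normal}(2), this step contributes at most $2A^2c_ih^2$, whose average over $i$ is $2A^2h^2/d$. By the chain rule, the relative entropy between the two sequences is at most $2kA^2h^2/d$. Their last terms have laws $\mu_k$ and $\pi$.
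\end{proof}

\section{Diffusive behavior}\label{diffusive}

The test function for the lower bound is the centered barycenter $f(\bp):=\overline p-\frac12$. We show that it is often near its extreme values, and that it changes slowly.

\begin{lemma}\label{spread}
If $0<\delta<\frac12$ and $A\geq\frac{4}{\delta\beta\sqrt\lambda}$, then $\pi\big(|f|\geq\frac{1-\delta}2\big)\geq\frac\delta4$.
\end{lemma}

\begin{proof}
Let $T$ be uniform on $[0,1]$. Let $\bg$ be an independent Gaussian vector with density proportional to $e^{-A^2\langle\bq,\Delta\bq\rangle}$ on the hyperplane $\{\overline q=0\}$. The vector $T\one+\bg$ has barycenter $T$, and its density is proportional to $e^{-A^2\langle\bp,\Delta\bp\rangle}$ on the slab $\{0\leq\overline p\leq1\}$. Conditioning it to lie in the cube gives $\pi$. Hence $\pi(B)\geq\Prob(T\one+\bg\in B)$ for every Borel subset $B$ of the cube.

Diagonalizing $\Delta$ and using $d\leq1/\beta$, we get
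\[
\E\|\bg\|_\infty^2\leq\frac1\beta\,\E\langle\bg,\bg\rangle=\frac1\beta\sum_{j=2}^d\frac1{2A^2\lambda_j}\leq\frac1{2\beta^2\lambda A^2}\leq\frac{\delta^2}{32}.
\]
By Markov's inequality, $\|\bg\|_\infty\leq\delta/4$ with probability at least $1/2$. Independently, $\min(T,1-T)\in[\delta/4,\delta/2]$ with probability $\delta/2$. When both events occur, $T\one+\bg$ lies in the cube and $|T-\frac12|\geq\frac{1-\delta}{2}$.
\end{proof}

\begin{lemma}\label{slow}
For every $k$, we have $\displaystyle\int(f-K^kf)^2\,d\pi\leq\frac{k}{2dA^2}$.
\end{lemma}

\begin{proof}
We have $K=\frac1d\sum_iK_i$, where $K_i$ is conditional expectation under $\pi$ given all coordinates except the $i$th. Each $K_i$ is an orthogonal projection in $L^2(\pi)$, so $K$ is self-adjoint with spectrum in $[0,1]$. On this interval $(1-s^k)^2\leq k(1-s)$. The spectral theorem and Lemma~\ref{normal}(3) give
\begin{align*}
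\int(f-K^kf)^2\,d\pi&\leq k\int f\,(f-Kf)\,d\pi=\frac kd\sum_i\int(f-K_if)^2\,d\pi\\
&=\frac kd\sum_ic_i^2\int\Var(\nu_{i,\hat p_i})\,d\pi\leq\frac kd\sum_i\frac{c_i}{2A^2}=\frac k{2dA^2}.\qedhere
\end{align*}
\end{proof}

\section{Assembling the proof}\label{assembling}

\begin{proof}[Proof of Theorem~\ref{strong}]
The function $f$ is $1$-Lipschitz for $\|\cdot\|_\infty$, and $\int f\,d\pi=0$ by the symmetry $\bp\mapsto\one-\bp$. Hence $d_\infty(K^{*k}(\bp),\pi)\geq|K^kf(\bp)|$. If \eqref{lower} failed, then $|f-K^kf|>\delta/2$ wherever $|f|\geq\frac{1-\delta}2$. Lemmas~\ref{spread} and~\ref{slow} would give
\[
\frac{\delta}{4}\cdot\frac{\delta^2}4<\int(f-K^kf)^2\,d\pi\leq\frac k{2dA^2},
\]
contrary to $k\leq\delta^3dA^2/8$.

For the upper bound, Lemmas~\ref{meet} and~\ref{cost} and Pinsker's inequality give
\[
\|K^{*k}(\bp)-\pi\|_{\TV}\leq\|\mu_k-\pi\|_{\TV}+\Prob(\bx(k)\neq\by(k))\leq Ah\sqrt{\frac kd}+d\,3^{1/h}e^{-k/(2d)}.
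\]
Take $h=4d/k$. Since $\frac12-\frac{\log3}4>\frac15$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\delta<\frac12$. Take
\[
m=\frac{\delta^3}8,\qquad M=\frac{64}{\delta^2},\qquad A^*=\frac4{\delta\beta\sqrt\lambda}.
\]
The trace of $\Delta$ is $d$ and $\lambda_1=0$, so $\lambda\leq\frac d{d-1}\leq\lambda_d$. Thus $\gamma\geq\frac1{d-1}$ and $\lambda/\gamma\leq d$, and the first claim follows from \eqref{lower}.

Since $\beta\leq1/d$ and $\lambda\leq2$, the condition $A\geq A^*$ implies $A^2\geq d$. For $k\geq MdA^2$, the right side of \eqref{upper} is therefore at most
\[
\frac4{\sqrt M}+d\,e^{-Md/5}\leq\frac\delta2+\frac5M\leq\delta.
\]
The second claim follows because $d_\infty$ is at most the total variation distance.
\end{proof}

\begin{remark}\label{disconnected}
The extension to disconnected networks in \cite{GO} needs no new argument. Normalize so that $\sum_ic_i=1$, and set $W_{ii}=1$ at each isolated vertex, where $\nu_{i,a}$ is uniform. Section~\ref{technical} never uses connectivity, so \eqref{upper} holds as stated.

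For the lower bound, choose a component $S$ with weight $w:=\sum_{i\in S}c_i>0$, and take $f(\bp)=w^{-1}\sum_{i\in S}c_ip_i-\frac12$. The marginal of $\pi$ on $S$ has the form \eqref{prior} with weights $c_{ij}/w$ and parameter $A\sqrt w$, so Lemma~\ref{spread} applies to it for large $A$. The computation in Lemma~\ref{slow} now gives the bound $k/(2wdA^2)$. Hence \eqref{lower} holds for large $A$ and $k\leq\delta^3wdA^2/8$.
\end{remark}

\section{Open problems and future directions}\label{future}

\subsection{The mixing profile}
We have determined the order of the mixing time but not its constant. Lemma~\ref{slow} suggests that, as $A\to\infty$ and on the time scale $dA^2$, the barycenter behaves like a standard Brownian motion reflected in $[0,1]$, whatever the connected network. We have not proved this, nor that the distance to stationarity has the corresponding limit.

\subsection{Growing networks}
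The bound \eqref{upper} holds for all $A$ and $d$, whereas \eqref{lower} needs $A$ to be large in terms of the network. When $d$ grows with $A$ fixed, the walls of the cube may confine the barycenter, and the order of the mixing time may then depend on the geometry. It would be interesting to locate the transition between the two regimes.

\end{document}
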